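\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{algorithm}[1]{\begin{framed}\noindent\textbf{#1}\par\smallskip\noindent\ignorespaces}{\end{framed}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\eps}{\varepsilon}

\title{Mixture-of-Experts Serving on Shared GPUs:\\ A Threshold at Two Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Mixture-of-Experts serving system places copies of $m$ experts on $n$ GPUs, and pays for latency and for reconfiguration.
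Huang, Lou, and Xiao formalized this problem for one expert per GPU, where constant competitive ratios are now known.
We study the general problem, in which each GPU has $s$ slots and work may be routed to any copy of an expert.
It has a sharp threshold in the replication factor $\sigma=ns/m$.
The optimal randomized competitive ratio is $\Theta(\min\{s,\log n/\log\log n\})$ for every fixed $\sigma<2$, and $\Theta(1)$ for every fixed $\sigma>2$.
At $\sigma=2$, the worst case is $\Theta(\sqrt s)$ in terms of $s$ and $\Theta(\log n/\log\log n)$ in terms of $n$.
Above the threshold, a constant ratio needs both randomization and load-aware routing, and we give tight bounds without each.
We also settle the offline problem with one expert per GPU: it has a $2$-approximation, and no better constant is possible assuming ETH.
\end{abstract}

\section{Introduction}

A Mixture-of-Experts (MoE) layer sends each token to a few of its many expert networks.
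The experts are spread over a cluster of GPUs, and the layer finishes only when the busiest GPU does.
Demand for the experts is uneven and drifts, so serving systems keep spare copies of popular experts and move these copies from time to time.

Huang, Lou, and Xiao~\cite{HLX} turned this task into an online problem in which every GPU runs one expert.
They obtained a competitive ratio of $O(\sqrt{\log k})$ with $k$ spare GPUs, and asked whether it can be improved.
Constant ratios soon followed; see D'Ambrosio~\cite{DA}.
This suggests that not knowing the future workload costs a serving system only a constant factor.

One expert per GPU, however, is an extreme case.
The prefill stage of DeepSeek-V3 puts $256$ experts on $32$ GPUs, nine copies to a GPU~\cite{DS}, and recent systems likewise let experts share GPUs~\cite{CRAFT,Zepp}.
Such a system must also decide which experts sit together and how to divide tokens among copies.
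Is a constant competitive ratio still possible, and how much memory does it take?
We show that the threshold is two copies per expert.

\subsection{MoE Serving Problem on Shared GPUs}

There are $m$ experts and $n$ GPUs with $s$ slots each.
A slot holds one copy of an expert.
The \emph{replication factor} $\sigma=ns/m\ge1$ is the available memory divided by the size of the model.

In each step the system sees the workload of every expert, may change the contents of some slots, and divides each workload among the GPUs holding that expert.
It pays the largest load of a GPU plus the number of slots changed.
The case $s=1$ is the model of~\cite{HLX}.
The deployment above has $s=9$ and $\sigma=9/8$.

\subsection{Algorithms and Barriers}

Write $\ell(n)=\ln n/\ln\ln n$.
In the following summary, $\sigma$ is fixed.

\begin{framed}
\noindent\textbf{Online MoE Serving Results}
\begin{itemize}
\item For $\sigma<2$, the optimal randomized competitive ratio is $\Theta(\min\{s,\ell(n)\})$.
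\item For $\sigma=2$, it is $O(\min\{\sqrt s,\ell(n)\})$, and neither term can be improved.
\item For $\sigma>2$, it is $\Theta(1)$.
\item For non-integer $\sigma>2$, the optimal deterministic ratio is $\Theta(\min\{n,s^{1/\lfloor\sigma\rfloor}\})$.
\item If work must be split evenly among copies, the randomized ratio is $\Theta(\min\{s,\ell(n)\})$ for every $\sigma$.
\end{itemize}
\end{framed}

The randomized algorithms run in polynomial time, and the lower bounds are unconditional.
The first three items come from one formula, which also describes the transition near $\sigma=2$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
We leave its tightness open in one range, where $\sigma=2\pm o(1)$ and $s$ lies between roughly $\ell(n)$ and $n^{o(1)}$.

The main technical step is the randomized lower bound.
Below the threshold many experts have only one copy, and a random placement of them suffers the usual balls-into-bins imbalance.
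One might hope to do better, since the algorithm sees each workload before acting and can learn which experts are busy together.
We construct workloads that disclose a good placement one digit at a time.
The benchmark moves to this placement once.
Each new digit, however, invalidates most of what the algorithm has built, and so the algorithm pays again in every round.
Near the threshold we add a few experts that need many copies, which makes duplicating the others expensive.

The algorithms group slots into small \emph{bundles} and treat each bundle as a dedicated GPU.
A round-robin rule decides how many bundles each expert receives.
When the bundles are random pairs, routing removes the interference between them.

\begin{framed}
\noindent\textbf{Offline MoE Serving Results ($s=1$)}
\begin{itemize}
\item The dynamic problem has a polynomial-time $2$-approximation.
\item Assuming the Exponential Time Hypothesis (ETH), neither the dynamic nor the static problem has a polynomial-time $(2-\eps)$-approximation.
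\end{itemize}
\end{framed}

Huang, Lou, and Xiao gave factors $3$ and $2$ for the dynamic and static problems, and excluded an FPTAS under the same hypothesis.
Their results left open the possibility of a PTAS.

\subsection{Further Related Work}

\paragraph{Dedicated GPUs.}
D'Ambrosio~\cite{DA} obtained a deterministic constant ratio for $s=1$ through positive body chasing~\cite{BBLS}, and reports a randomized ratio of $48$ due to Vergeres.
Both~\cite{HLX} and~\cite{DA} use the fact that scaling down all copy counts raises the latency by at most the same factor.
We use it too, in a subroutine whose analysis follows that of FIFO paging with a larger cache~\cite{ST}.

\paragraph{Replicated Storage.}
The benefit of two random locations is classical in hashing, load balancing, and storage~\cite{KLM,ABKU,SEK,AKWZ}.
Upfal and Wigderson~\cite{UW} used expanders for deterministic replication, and proved lower bounds by finding a few modules that hold all copies of many items.
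Lemma~\ref{lem:bundles} is a weighted form of these known upper bounds, and Theorem~\ref{thm:det} adapts the lower bound argument.
Our setting differs in that copy counts and locations both change, and the benchmark is the best changing placement.

\paragraph{Scheduling with Migration.}
Work on bounded migration~\cite{SSS,AH} considers arriving jobs of fixed sizes under a migration budget.
Here sizes change arbitrarily, and migration is part of the cost.
In online vector scheduling~\cite{IKKP}, jobs arrive with all their coordinates known.
Here the jobs are known and the coordinates arrive.

\paragraph{Token Routing.}
Most implementations of DeepSeek's load balancer split tokens evenly among copies~\cite{Mem}.
Its LPLB project~\cite{LPLB} instead views duplicated experts as edges between GPUs and routes by linear programming.
Our results separate the two routing rules.

\section{Preliminaries}

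\paragraph{Notation.}
Let $[n]=\{1,\dots,n\}$ and $z_+=\max\{z,0\}$.
We assume $n\ge3$ and $m\le ns$.
Let $\Delta=s-2m/n$ be the number of slots per GPU left after giving every expert two; it may be negative.
Let $\rho$ be the positive root of
\[
\rho\,(\rho+\Delta)=s~.
\]
Since $-s\le\Delta<s$, we have $1/2\le\rho\le s+1$. Moreover,
\[
\rho=\begin{cases}
\Theta(|\Delta|) & \text{if }\Delta\le-\sqrt s~,\\
\Theta(\sqrt s) & \text{if }|\Delta|\le\sqrt s~,\\
\Theta(s/\Delta)=\Theta\big(\sigma/(\sigma-2)\big) & \text{if }\Delta\ge\sqrt s~.
\end{cases}
\]

\paragraph{Dynamic Model.}
A \emph{configuration} puts at most one expert in each slot, and every expert in at least one slot.
An initial configuration $X_0$ is given.
In step $t$, the algorithm sees a workload $r_t\in\R^m_{\ge0}$ and chooses a configuration $X_t$.
Its \emph{reconfiguration cost} is the number of slots in which $X_t$ and $X_{t-1}$ differ.
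Its \emph{latency cost} $f_t(X_t)$ is the least possible maximum load of a GPU, when each $r_{t,i}$ is divided fractionally among the GPUs holding $i$.
In the \emph{even-split} variant, $r_{t,i}$ must be divided equally among the slots holding $i$.

For $s=1$, empty slots never help, and we recover the problem of~\cite{HLX}.
That paper counts each change twice, which is equivalent after scaling the workloads.

An expert is \emph{single} if it occupies exactly one slot.
If $a$ experts occupy at most $b$ slots, then at least $2a-b$ of them are single.

\paragraph{Static Model.}
One configuration is chosen for all steps, and only latency is charged.

\paragraph{Approximation and Competitive Ratios.}
Let $\ALG$ and $\OPT$ be the total costs of the algorithm and of the best schedule.
An online algorithm is $\Gamma$-competitive if $\E[\ALG]\le\Gamma\cdot\OPT+B$ for every workload sequence fixed in advance, where $B$ depends only on $n,s,m$.
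An offline algorithm is a $\Gamma$-approximation if $\ALG\le\Gamma\cdot\OPT$.

\section{Routing Programs}
\label{sec:routing}

Optimal routing is a flow problem, so it can be solved in polynomial time.
By max-flow min-cut,
\begin{equation}
\label{eq:cut}
f_t(X)=\max_{\emptyset\ne A\subseteq[n]}\frac1{|A|}\sum_{i\,:\,\text{all copies of $i$ are on $A$}}r_{t,i}~.
\end{equation}
In particular, if expert $i$ occupies $v_i$ slots of $X$, then
\begin{equation}
\label{eq:lb}
f_t(X)\ge\max\Big\{\frac{\|r_t\|_1}{n},\ \max_i\frac{r_{t,i}}{v_i}\Big\}~.
\end{equation}
Since $f_t(X)\le\|r_t\|_1$, never reconfiguring is $n$-competitive.

Put the $ns$ slots in some order, and cut the list into $\lfloor ns/j\rfloor$ \emph{bundles} of $j$ consecutive slots.
Suppose that bundle $b$ has work $a_b\ge0$, to be divided among the GPUs containing its slots.
Let $\load(a)$ be the least possible maximum load, and let $\|a\|=\max\{\|a\|_\infty,\|a\|_1/n\}$.
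The next lemma is a moment calculation, given in Appendix~\ref{app:bundles}.

\begin{lemma}
\label{lem:bundles}
The following hold, with expectations over a uniformly random order for any fixed $a$.
\begin{enumerate}
\item If $j=1$, then $\load(a)\le s\|a\|$ for every order, and $\E[\load(a)]\le2\ell(n)\|a\|$.
\item If $j=2$, then $\E[\load(a)]\le6\|a\|$.
\item If $j\ge2$, then some order satisfies $\load(a)\le6s^{1/j}\|a\|$ for all $a$ simultaneously.
\end{enumerate}
\end{lemma}

\section{Dynamic Model}

\begin{theorem}
\label{thm:upper}
MoE Serving on shared GPUs has the following online algorithms.
\begin{enumerate}
\item For all $n,s,m$, a polynomial-time randomized $O(\min\{\rho,\ell(n)\})$-competitive algorithm.
\item For all $n,s,m$, a polynomial-time randomized $O(\min\{s,\ell(n)\})$-competitive algorithm that splits work evenly.
\item For any fixed integer $j\ge1$ and $\eps>0$, a deterministic $O(\min\{n,s^{1/j}\})$-competitive algorithm whenever $\sigma\ge j+\eps$.
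\end{enumerate}
\end{theorem}

Section~\ref{sec:alloc} decides how much capacity each expert receives.
Sections~\ref{sec:bundled} and~\ref{sec:window} decide where to put it.

\subsection{Round-Robin Allocation}
\label{sec:alloc}

We distribute $k\ge1$ \emph{tickets} among the experts.
If expert $i$ owns $x_i$ tickets, define
\[
g_t(x)=\max_i\frac{r_{t,i}}{1+x_i}~.
\]

\begin{algorithm}{Round-Robin Allocator}
Arrange the tickets on a cycle with a pointer, and give them arbitrary owners.
Give every expert a counter, initially $0$.
In step $t$, start a clock at $0$.
\begin{itemize}
\item While the clock runs, take the least $i$ attaining $g_t(x)$ and raise its counter at rate $g_t(x)$.
\item When this counter reaches $1$, make a \emph{move}: reset the counter, give $i$ the ticket at the pointer, and advance the pointer.
\item Stop when the clock reaches $1$, or after $k$ moves in this step.
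\end{itemize}
Output the ownership seen during the step that minimizes $g_t$, and call its count vector $x_t$.
Begin the next step from the last ownership seen.
\end{algorithm}

Let $M$ be the total number of moves.
The outputs lie along the sequence of moves, so the total number of ownership changes between consecutive outputs is at most $M$.

\begin{lemma}
\label{lem:alloc}
For every positive integer $\kappa\ge2(ns-m)/k$,
\[
\sum_t g_t(x_t)+M\le5\kappa\cdot\OPT+2k~.
\]
\end{lemma}

\begin{proof}
Suppose that expert $i$ occupies $v_{t,i}$ slots in step $t$ of an optimal schedule.
Let $w_{t,i}=\lfloor(v_{t,i}-1)/\kappa\rfloor$.
Then $\sum_iw_{t,i}\le k/2$ and $1+w_{t,i}\ge v_{t,i}/\kappa$. Put
\[
G=\sum_tg_t(w_t)~,\qquad V=\sum_{t\ge2}\sum_i(w_{t,i}-w_{t-1,i})_+~.
\]
By~\eqref{eq:lb}, $G$ is at most $\kappa$ times the latency cost of the optimal schedule.
Also, $V$ is at most its reconfiguration cost.

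\paragraph{Counter Increases.}
Let $\Lambda\ge M$ be the total increase of all counters.
If the counter of $i$ rises while $x_i\ge w_{t,i}$, its rate is at most $g_t(w_t)$.
Such increases total at most $G$.

To bound the other increases, cut the run into at most $M/k+1$ \emph{epochs} of $k$ moves each, the last possibly shorter.
A ticket handed out in an epoch keeps its owner until the epoch ends.
Let $\hat w_i$ be the maximum of $w_{t,i}$ during the epoch.
Once the counter of $i$ has risen by a total of $\hat w_i$ in the epoch, $i$ has received $\hat w_i$ tickets, and $x_i\ge w_{t,i}$ for the rest of the epoch.
So the other increases in the epoch total at most $\sum_i\hat w_i$.
This is at most $k/2$ plus the part of $V$ incurred within the epoch. Therefore
\[
\Lambda\le G+V+\frac k2\Big(\frac\Lambda k+1\Big)~,\qquad\text{that is,}\qquad\Lambda\le2G+2V+k~.
\]

\paragraph{Latency of the Output.}
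If the clock reaches $1$ in step $t$, then $g_t(x_t)$ is at most the counter increase in that step.
Otherwise the step has $k$ moves, and some expert $i$ receives more than $w_{t,i}$ tickets in it.
Just before receiving the last of them, $i$ attains $g_t(x)$ and has $x_i\ge w_{t,i}$.
Hence $g_t(x_t)\le g_t(w_t)$.
Altogether,
\[
\sum_tg_t(x_t)+M\le2\Lambda+G\le5G+4V+2k\le5\kappa\cdot\OPT+2k~.\qedhere
\]
\end{proof}

\subsection{Bundled Serving}
\label{sec:bundled}

\begin{algorithm}{Bundled Serving}
Order the slots once and form bundles of size $j$.
Give each expert one permanent \emph{base bundle}.
Run the allocator with the other $k=\lfloor ns/j\rfloor-m$ bundles as tickets.
In each step, fill every bundle with copies of its owner and route optimally.
\end{algorithm}

For the analysis, divide $r_{t,i}$ equally among the $1+x_{t,i}$ bundles of $i$.
The resulting work vector $a_t$ satisfies $\|a_t\|\le g_t(x_t)+\|r_t\|_1/n$, and it does not depend on the order of the slots.
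Let $\beta$ be the factor supplied by the relevant part of Lemma~\ref{lem:bundles}.
By Lemma~\ref{lem:alloc} and~\eqref{eq:lb},
\[
\E[\ALG]\le ns+jM+\beta\sum_t\Big(g_t(x_t)+\frac{\|r_t\|_1}n\Big)\le O\big((\beta+j)\kappa\big)\cdot\OPT+B~.
\]

For $j=1$ we have $k=ns-m$ and may take $\kappa=2$.
(If $k=0$, no allocator is needed, since~\eqref{eq:lb} bounds $g_t(0)$ directly.)
The routing used in the analysis is then the even split.
With a random order, this proves part~2 of Theorem~\ref{thm:upper} and the $O(\ell(n))$ bound in part~1.

If $\sigma\ge j+\eps$, then either $ns=O(1)$, or $k=\Omega(ns)$ and $\kappa=O(1)$.
Use any order for $j=1$, and the order from Lemma~\ref{lem:bundles}(3) for $j\ge2$.
Together with the trivial ratio $n$, this proves part~3.

\subsection{Mixing Singletons and Pairs}
\label{sec:window}

It remains to obtain the ratio $O(\rho)$.
Let $y=\lceil\rho\rceil+1$.
If $y>s/6$, the ratio $O(s)$ suffices.
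If $y\le s/6$ and $m\le ns/3$, Bundled Serving with random pairs has $\beta=6$ and $\kappa=O(1)$.
So assume $y\le s/6$ and $m>ns/3$, which gives $ny\le m/2$.

\begin{algorithm}{Mixed Bundled Serving}
Make $y$ slots of every GPU singleton bundles, and pair the other slots in random order.
Use all singletons and $m-ny$ of the pairs as base bundles, one for each expert.
\begin{itemize}
\item Run one allocator with the remaining pairs as tickets.
\item Run a second allocator with $\lfloor m/2\rfloor$ \emph{virtual} tickets, which occupy no slots.
\item While some expert has both a singleton base and a virtual ticket, swap its base with that of an expert that has a pair base and no virtual ticket.
\end{itemize}
Fill every bundle with copies of its owner and route optimally.
\end{algorithm}

A partner for the swap exists because at least $m/2\ge ny$ experts have no virtual ticket.
We choose the one of least index, so the owners of the bundles do not depend on the random order.
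The number of tickets of the first allocator is
\[
k=ny+\Big\lfloor\frac{n(s-y)}2\Big\rfloor-m\ge\frac{n(y+\Delta)-1}2\ge\frac{n(\rho+\Delta)}2=\frac{ns}{2\rho}~.
\]
So Lemma~\ref{lem:alloc} applies to it with $\kappa=\lceil4\rho\rceil$.
Since $ns-m<2m$, the lemma applies to the second allocator with $\kappa=12$.
Let $x_t$ and $x_t'$ be their outputs.

Apart from the initial setup, each move of either allocator changes at most three slots.
An expert with a singleton base has $x'_{t,i}=0$, so its entire workload is at most $g_t(x'_t)$.
Apply Lemma~\ref{lem:bundles}(2) to the pairs, with $s-y$ in place of $s$.
The expected latency in step $t$ is then at most
\[
y\,g_t(x'_t)+6g_t(x_t)+6\|r_t\|_1/n~.
\]
Summing over $t$ gives $\E[\ALG]\le O(\rho)\cdot\OPT+B$, and completes the proof of Theorem~\ref{thm:upper}.

\section{Hardness for Online Algorithms}

\begin{theorem}
\label{thm:lower}
Fix $\eps>0$.
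Every randomized online algorithm has competitive ratio $\Omega(\min\{\rho,\ell(n)\})$ in each of the following cases:
\[
\text{\rm(a)}\ \ |\sigma-2|\ge\eps~;\qquad\qquad\text{\rm(b)}\ \ s\ge n^\eps~;\qquad\qquad\text{\rm(c)}\ \ s^{2s}\le n~.
\]
The hidden constant depends only on $\eps$.
\end{theorem}

We first describe a hidden placement and the requests that disclose it.
We then turn these into an instance and choose the parameters.

\subsection{Disclosing a Placement Digit by Digit}

The construction has positive integer parameters $C,D,L,P,Q$ satisfying
\begin{equation}
\label{eq:params}
C\ge4~,\qquad D\ge4C~,\qquad D^P\text{ divides }LD~,\qquad n\ge D^{2C+2Q+3}~.
\end{equation}
Here $C$ is the load that we want to force, and $PQ$ is the number of rounds.

\paragraph{Hidden Placement.}
Let $\Sigma=\Z/D^2\Z$ and $Z=\lfloor n/D^{2Q}\rfloor\ge D^{2C+3}$.
Name $ZD^{2Q}$ of the GPUs by pairs $(z,a)\in[Z]\times\Sigma^Q$.
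Fewer than $n/Z$ GPUs remain unnamed.
We call $z$ the \emph{zone} and the entries of $a$ the \emph{digits}.

There are $LD$ \emph{types}, indexed by $[D]^P\times[LD/D^P]$.
For every type $\tau$ and every name $(z,a)$, there is an \emph{active} expert $(\tau,z,a)$.
Draw an independent uniform shift $\xi_\tau\in\Sigma^Q$ for each type.
The \emph{hidden placement} puts expert $(\tau,z,a)$ on GPU $(z,a+\xi_\tau)$.

\paragraph{Rounds.}
The rounds are the pairs $(p,q)\in[P]\times[Q]$, in lexicographic order.
In round $(p,q)$, a \emph{layer} is a set of $D$ types that differ only in coordinate $p$, so there are $L$ layers.
A \emph{cell} is the set of GPUs with a given zone and given first $q$ digits.
An expert belongs to the layer of its type and to the cell of its hidden GPU.
A \emph{request} is a random set of experts, drawn with the following independent uniform choices.
\begin{enumerate}
\item Sample $D$ layers with replacement.
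\item Each zone picks one of the $D$ samples.
\item Each cell picks one type from the layer of its zone. All experts of this type in the cell join the request.
\end{enumerate}
Let $\mu_{p,q}$ be the distribution of the request, given the shifts.
Every request has at most one expert on each GPU of the hidden placement.

The next lemma shows that any grouping made before a round is likely to fail in that round, even after it is partly repaired.

\begin{lemma}
\label{lem:round}
Fix a round and a real number $y\ge4CL$, and condition on the distributions $\mu$ of all earlier rounds.
Fix a set $S$ of at least $yn$ active experts, each with a \emph{home} in $[n]$.
With probability at least $1/2$ over the shifts, the following holds for every $S'\subseteq S$ with $|S\setminus S'|\le yn/16$:
a request of this round contains $C$ members of $S'$ with a common home with probability at least $1/4$.
\end{lemma}

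\begin{proof}
\textbf{A Fresh Digit.}
Let the round be $(p,q)$.
The distribution $\mu_{p,q}$ is determined by which experts of each layer share a cell.
It therefore depends only on the first $q$ digits of the differences $\xi_\tau-\xi_{\tau'}$ within layers.
Consequently, earlier rounds depend on the $q$-th digits only through differences between types that agree in coordinate $p$.

Add a fixed element of $\Sigma$ to the $q$-th digit of $\xi_\tau$, for all $\tau$ with a given $p$-th coordinate.
This preserves the law of the shifts and all earlier distributions.
Hence, for distinct types $\tau,\tau'$ in a current layer, the $q$-th digit of $\xi_\tau-\xi_{\tau'}$ is conditionally uniform.
Two given experts of these types share a cell with probability at most $1/D^2$.

\paragraph{Compatible Groups.}
Divide the members of $S$ with the same home and layer into \emph{groups} of size $2C$.
At most $2C\cdot nL\le yn/2$ experts are left over, so there are at least $yn/(4C)$ groups.
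Call a group \emph{compatible} if no two of its members with different types share a cell.
A group fails to be compatible with probability at most $\binom{2C}2/D^2\le1/8$.
By Markov's inequality, with probability at least $1/2$ there are at least $yn/(8C)$ compatible groups.
Assume this, and fix $S'$.

A compatible group \emph{survives} if it has at least $C$ members in $S'$.
Fix $C$ such members as its \emph{core}.
At most $yn/(16C)$ groups lose more than $C$ members, so at least $yn/(16C)$ groups survive.

Call a layer \emph{rich} if it has at least $n/8$ surviving groups.
The other layers contain at most $Ln/8\le yn/(32C)$ surviving groups, and each layer has at most $Dn/(2C)$ groups.
So there are at least $y/(16D)\ge L/D$ rich layers.
With probability at least $1-1/e$, one of the $D$ samples is rich.

\paragraph{Hitting a Core.}
Condition on the samples, and fix a rich one.
A core in this layer is contained in the request if each of its zones picks this sample and each of its cells picks the right type.
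The right type is well defined by compatibility.
This event has probability at least $D^{-2C}$.

A zone contains at most $Dn/Z$ experts of the layer.
Hence a core shares a zone with at most $CDn/Z$ cores, counting itself.
Greedily, we find at least $Z/(8CD)\ge D^{2C}$ cores with pairwise disjoint sets of zones.
Their events are independent, so one occurs with probability at least $1-1/e$.
Finally, $(1-1/e)^2>1/4$.
\end{proof}

\subsection{Single Phase Instance}

Let $C\ge4$ be an integer with $12C\le\rho$, and put
\[
y=\max\Big\{\frac s{12C},\ -\frac\Delta2\Big\}~.
\]
The definition of $\rho$ gives $12C(12C+\Delta)\le s$, and so $12C+\Delta\le y$.
It follows that $\Delta\le y$ and $12C\le3y$.
Thus $4C\le y\le s$.

If $y=-\Delta/2$, every configuration has at least $2m-ns=2yn$ single experts, and we set $h=0$.
Otherwise we set $h=\lceil s/4\rceil$.
Call $h$ of the experts \emph{wide}, and the other $m_0=m-h$ \emph{ordinary}.
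The wide experts will compete for the slots needed to duplicate the ordinary ones.

When $h>0$, we have $16\le y=s/(12C)\le s/48$ and $-2y<\Delta\le y$.
Hence $0.48s\le m/n\le0.53s$ and $h\le0.26s$.
In both cases,
\[
2yn\le m_0\le n(s-h)~.
\]

\begin{lemma}
\label{lem:phase}
Suppose that $D,L,P,Q$ satisfy~\eqref{eq:params} and
\begin{equation}
\label{eq:fit}
4CL\le y~,\qquad PQ\ge\frac{Cs}y~,\qquad\frac{m_0}n-\frac y2\le LD\le\frac{m_0}n~.
\end{equation}
Then no randomized online algorithm has competitive ratio below $C/192$.
\end{lemma}

\begin{proof}
Choose the active experts among the ordinary ones.
The remaining ordinary experts are never requested.
There are at most $yn/2+sn/Z\le yn$ of them, because $s\le12Cy$ and $Z\ge24C$.

Let $W=yn/C$.
A \emph{phase} draws fresh shifts and runs all $PQ$ rounds.
Each round consists of $ns$ identical \emph{passes}.
A pass consists of the following steps, with all workloads multiplied by $W/(ns)$.
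\begin{itemize}
\item For each set $U$ in the support of $\mu_{p,q}$, in lexicographic order, one step gives workload $\mu_{p,q}(U)$ to every member of $U$.
\item For each wide expert, one step gives it workload $n/h$.
\end{itemize}
A round thus reveals nothing about the shifts beyond $\mu_{p,q}$.

\paragraph{Cost of the Benchmark.}
Put the active experts in the hidden placement, and put every wide expert on every GPU.
The other experts fit because $m_0\le n(s-h)$.
Moving to this configuration costs at most $ns$, and each round then costs at most $2W$.
Since $PQW\ge ns$, the phase costs at most $3PQW$.

\paragraph{Cost of the Algorithm.}
Fix the random bits of the algorithm and the history before a round.
Let $X$ be its configuration at that time.
Call a configuration \emph{near} if it differs from $X$ in at most $yn/32$ slots.
We claim that, with probability at least $1/2$, every near configuration has total latency at least $C/4$ on an unscaled pass.

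Suppose first that $h>0$ and the wide experts occupy at most $4yn$ slots of $X$.
They occupy at most $5yn$ slots of a near configuration.
By~\eqref{eq:lb} and Cauchy--Schwarz, their steps cost at least
\[
\frac nh\cdot\frac{h^2}{5yn}\ge\frac s{20y}\ge\frac C4~.
\]

Otherwise, at least $2yn$ ordinary experts are single in $X$.
We saw this for $h=0$.
For $h>0$, their number is at least
\[
2(m-h)-(ns-4yn)\ge3yn-2h\ge2yn~,
\]
using $\Delta\le y$ and $2h\le s=12Cy\le yn$.
So the set $S$ of single active experts has size at least $yn$.
Let the home of each be its GPU in $X$.
A changed slot affects at most two experts, so a near configuration leaves all but $yn/16$ members of $S$ single and at home.
A request containing $C$ of these with a common home has latency at least $C$.
The claim follows from Lemma~\ref{lem:round}.

Assume the event in the claim.
If the algorithm pays at most $yn/32$ for reconfiguration in the round, all its configurations are near, and at least half of the passes see no change.
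These passes cost at least $(W/2)(C/4)=yn/8$.
Either way the round costs at least $yn/32$.
Hence the expected cost of the phase is at least $PQ\cdot yn/64=PQW\cdot C/64$.

Now take $N$ independent phases.
Some outcome of the shifts gives a fixed sequence with $\E[\ALG]\ge NPQW\cdot C/64$ and $\OPT\le3NPQW$.
Letting $N\to\infty$ removes the additive term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C=\lfloor c\min\{\rho,\ell(n)\}\rfloor$, where $c\le1/12$ is a small positive constant depending on $\eps$.
Every competitive ratio is at least $1$, so we may assume $C\ge4$.
This also disposes of $\sigma\ge2+\eps$, where $\rho\le\sigma/(\sigma-2)=O(1)$.
It remains to satisfy~\eqref{eq:params} and~\eqref{eq:fit}.

In case (c), take $L=P=1$, $D=\lfloor m_0/n\rfloor$, and $Q=\lceil s/4\rceil$.
Then $4C\le D\le s$ and $2C+2Q+3\le2s$, and all conditions hold.

In cases (a) and (b), take $D=\lceil4Cs/y\rceil$, and let $LD$ be the largest multiple of $D^P$ that is at most $m_0/n$.
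Then $D\ge4C$ and $4CL\le4Cs/D\le y$.
It suffices to choose $P,Q$ such that
\[
PQ\ge Cs/y~,\qquad D^P\le y/2~,\qquad D^{2C+2Q+3}\le n~.
\]
In case (a), $\sigma\le2-\eps$ gives $y\ge\eps s/4$, so $D=O(C/\eps)$.
Take $P=1$ and $Q=D$.
The second condition holds for small $c$ because $C\le c(s+1)$.
In case (b), use $s/y\le12C$ and $D\le48C^2$, and take $P=Q=4C$.
The second condition then follows from $s\ge24CD^{4C}$.
This bound on $s$, and the third condition in both cases, involve quantities of size $2^{O(C\log C)}=n^{O(c)}$.
They hold for small $c$.
\end{proof}

\begin{remark}
For $m=ns$, the proof uses the slot limit only to ensure that every expert is single.
It therefore also covers indivisible jobs of changing sizes on $n$ identical machines without capacities, where the cost is total makespan plus the number of migrations.
The ratio $O(\ell(n))$ of a fixed random assignment is thus optimal even among algorithms that migrate.
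\end{remark}

\subsection{Even Splitting}

\begin{theorem}
Fix $\sigma_0$.
In the even-split variant with $\sigma\le\sigma_0$, every randomized online algorithm has competitive ratio $\Omega(\min\{s,\ell(n)\})$.
\end{theorem}

\begin{proof}
Use the instance of Lemma~\ref{lem:phase} with $h=0$, $y=s/(4\sigma)$, and $C=\lfloor c\min\{s,\ell(n)\}\rfloor$, assuming again $C\ge4$.
Choose $D,L,P,Q$ as in case (a).
Then $D=O(C)$, and \eqref{eq:params} and~\eqref{eq:fit} hold for small $c=c(\sigma_0)$.
At most $yn$ experts are inactive, since $Z\ge D\ge2s/y$.
The benchmark uses one copy of each expert, so its cost bound is unchanged.

In any configuration, at least $m/2=2yn$ experts occupy at most $2\sigma$ slots each.
Let $S$ consist of the active ones, and let the home of each be any GPU holding it.
A member of $S$ whose slots are unchanged sends at least a $1/(2\sigma)$ fraction of its work home.
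The lower bound on the cost of the algorithm therefore loses at most a factor $2\sigma$.
\end{proof}

\subsection{Deterministic Algorithms}

\begin{theorem}
\label{thm:det}
Fix an integer $j\ge1$ and $\eps>0$, and let $j\le\sigma\le j+1-\eps$.
If $j=1$, assume also that $s\le\sqrt n$.
Every deterministic online algorithm has competitive ratio $\Omega(\min\{n,s^{1/j}\})$.
\end{theorem}

\begin{proof}
In every step we choose a workload on which the current configuration has latency at least $1$.
The algorithm then pays at least $1$, whether or not it reconfigures.
Call an expert \emph{thin} if it currently occupies at most $j$ slots.
There are at least $m-ns/(j+1)=\Omega(ns)$ thin experts.

Suppose $j\ge2$, and let $p=s^{-1/j}$ and $a=\min\{n,\lceil pn\rceil+j\}$.
A uniformly random set of $a$ GPUs contains all copies of a thin expert with probability at least $p^j=1/s$.
So some $a$ GPUs contain all copies of a set $U$ of $\Omega(n)$ experts.
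Give each member of $U$ workload $a/|U|$.
For the benchmark, give every expert one random pair of slots and never move again.
By Lemma~\ref{lem:bundles}(2), each step has expected latency at most $6\max\{a/|U|,a/n\}=O(a/n)$.
Over $T$ steps, $\OPT\le ns+O(Ta/n)$.
The ratio is therefore $\Omega(n/a)$, as required.

If $j=1$, some GPU holds a set $U$ of $\Omega(s)$ single experts.
Give each of them workload $1/|U|$.
If every expert receives one random slot, the expected number of pairs from $U$ sharing a GPU is at most $s^2/(2n)\le1$.
So the expected latency is at most $2/|U|=O(1/s)$, and the ratio is $\Omega(s)$.
\end{proof}

\section{Offline Model with Dedicated GPUs}

In this section $s=1$.
As in~\cite{HLX}, a configuration is a vector $v$ of positive integers with sum $n$, and $f_t(v)=\max_ir_{t,i}/v_i$.

\begin{theorem}
Dynamic MoE Serving has a polynomial-time $2$-approximation.
Assuming ETH, neither the static nor the dynamic problem has a polynomial-time $(2-\eps)$-approximation for any constant $\eps>0$.
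\end{theorem}

\subsection{Rounding Algorithm and Approximation Ratio}

The static algorithm of~\cite{HLX} rounds a fractional solution down.
We show that this can be done in every step with no loss in reconfiguration cost.
Let $\phi$ be the convex function that interpolates $1/u$ linearly between positive integers.

\begin{algorithm}{Flow Rounding}
Starting from $z_0=v_0$, solve the linear program that minimizes
\[
\sum_t\Big(\max_ir_{t,i}\,\phi(z_{t,i})+\sum_i(z_{t,i}-z_{t-1,i})_+\Big)
\quad\text{subject to}\quad z_{t,i}\ge1~,\ \ \sum_iz_{t,i}=n~.
\]
Return a schedule of least reconfiguration cost among those with $v_{t,i}\ge\lfloor z_{t,i}\rfloor$ for all $t,i$.
\end{algorithm}

The linear program has value at most $\OPT$.
The second step is a minimum-cost flow problem.
Send $v_{0,i}$ units from each node $(0,i)$ through successive layers of nodes $(t,i)$.
The arc from $(t-1,i)$ to $(t,i')$ costs $1$ if $i\ne i'$ and $0$ otherwise.
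At least $\lfloor z_{t,i}\rfloor$ units must pass through $(t,i)$.

The solution $z$ gives a feasible fractional flow whose cost is its own reconfiguration cost.
All bounds are integers, so some integral flow costs no more.
For the latency,
\[
\frac1{v_{t,i}}\le\frac2{\lfloor z_{t,i}\rfloor+1}\le2\phi(z_{t,i})~.
\]
Hence $\ALG\le2\cdot\OPT$.

\subsection{Hardness of Approximation}

We start from the same result as~\cite{HLX}.

\begin{lemma}[{\cite[Theorem 1]{Man}}]
Assuming ETH, there is a constant $c>0$ such that no polynomial-time algorithm, given an $N$-vertex graph and an integer $q\le N$, distinguishes the following cases.
\begin{itemize}
\item \textbf{Clique:} the graph has a clique on $q$ vertices.
\item \textbf{Sparse:} every $q$ vertices span at most $\delta\binom q2$ edges, where $\delta=N^{-1/(\log\log N)^c}=o(1)$.
\end{itemize}
\end{lemma}

In the reduction of~\cite{HLX}, the vertices of the clique receive the spare GPUs, and few steps benefit.
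We let the edges of the clique be the experts \emph{without} a spare GPU, so that almost every step benefits.

\paragraph{Reduction.}
Let the experts be the $m$ edges.
We may assume $q\ge2$ and $m>\binom q2$, since the other cases are easy to decide.
Set $n=2m-\binom q2$.
Fix a small constant $\eta>0$, and let $\pi\in[\eta/(2q),\eta/q]$ be a power of $2$.
Let $U$ be a random vertex set that contains each vertex with probability $\pi$, pairwise independently.
Affine hash functions over a field of characteristic $2$ give such a sample space of polynomial size.
For each sample point, create a step in which every edge touching $U$ has workload equal to the probability of that point.

\paragraph{Clique Case.}
Give one GPU to each edge of the clique and two to every other edge.
The set $U$ meets the clique with probability at most $q\pi\le\eta$.
So the total latency is at most $(1+\eta)/2$.

\paragraph{Sparse Case.}
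Every configuration has at least $2m-n=\binom q2$ single edges.
Suppose that they touch $N'$ vertices, where necessarily $N'\ge q$.
A random $q$-subset of these vertices spans at least $\binom q2^2/\binom{N'}2$ edges in expectation.
Hence $\binom{N'}2\ge\binom q2/\delta$, and $N'\ge q/(2\sqrt\delta)$.
By Chebyshev's inequality, $U$ misses all these vertices with probability at most $1/(N'\pi)\le4\sqrt\delta/\eta=o(1)$.
Otherwise a single edge is requested, so the total latency is at least $1-o(1)$.
Since $\eta$ is arbitrary, this proves the static claim.

\paragraph{Dynamic Problem.}
Repeat the whole list of steps $R=\lceil n/\eta\rceil$ times, from any initial configuration.
In the Clique case, $\OPT\le n+R(1+\eta)/2\le R(1+3\eta)/2$.
In the Sparse case, each repetition either contains a reconfiguration or is served by one configuration, and so costs at least $1-o(1)$.
The gap again tends to $2$ as $\eta\to0$.\qed

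\appendix

\section{Deferred Proof from Section~\ref{sec:routing}}
\label{app:bundles}

\begin{proof}[Proof of Lemma~\ref{lem:bundles}]
For a set $A$ of $pn$ GPUs, let $W_A$ be the total work of the bundles contained in $A$.
As in~\eqref{eq:cut}, $\load(a)=\max_AW_A/|A|$.
In a random order, any $t$ given bundles all lie in $A$ with probability at most $p^{jt}$.
Suppose that $\|a\|_\infty\le1$ and $z\ge1$.
Expand $z^{W_A}=\prod_b\big(1+(z^{a_b}-1)\mathbf 1[b\subseteq A]\big)$, in which all coefficients are non-negative.
Using $z^{a_b}-1\le za_b$, we get
\begin{equation}
\label{eq:mgf}
\E\big[z^{W_A}\big]\le\prod_b\big(1+(z^{a_b}-1)p^j\big)\le\exp\big(zp^j\|a\|_1\big)~.
\end{equation}
There are at most $(e/p)^{|A|}$ sets of size $|A|$.
In the first two parts, we scale so that $\|a\|=1$.

\paragraph{Singletons.}
The bound $s$ is immediate.
For the other bound it suffices to consider $|A|=1$.
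With $z=\ln n$, \eqref{eq:mgf} gives $\E[z^{W_A}]\le n$, and so $\E[z^{\load(a)}]\le n^2$.
Jensen's inequality gives $\E[\load(a)]\le2\ell(n)$.

\paragraph{Pairs.}
With $z=e/p$, \eqref{eq:mgf} gives $\E[z^{W_A}]\le e^{3|A|}$.
For $u\ge5$, the probability that some set of size $|A|$ has work at least $u|A|$ is at most $(e^3z^{1-u})^{|A|}\le e^{(4-u)|A|}$.
Summing over sizes gives $\Pr[\load(a)\ge u]\le2e^{4-u}$.
Hence $\E[\load(a)]\le5+2/e<6$.

\paragraph{One Order for All Workloads.}
Let $u=s^{1/j}$, and first give every bundle work $1$.
For $p\le1/u$, take $z=e/(pu)\ge e$.
Since there are at most $ns$ bundles, \eqref{eq:mgf} gives
\[
\E\big[z^{W_A}\big]\le\exp\big(eu|A|(pu)^{j-2}\big)\le z^{3u|A|}~.
\]
There are at most $(zu)^{|A|}\le z^{2u|A|}$ sets of this size.
One of them contains at least $6u|A|$ bundles with probability at most $z^{-u|A|}\le e^{-|A|}$.
These probabilities sum to less than $1$.
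So in some order, every set with $|A|\le n/u$ contains at most $6u|A|$ bundles.
For this order and any $a$, such sets have $W_A\le6u|A|\,\|a\|$.
Larger sets have $W_A\le n\|a\|\le u|A|\,\|a\|$.
\end{proof}

\end{document}
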